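# Recovering Images from a Constant Number of Coded Diffraction Patterns

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the recovery of a complex signal of length $n$ from the intensities of its Fourier transform under independent random phase masks. In experiments, the convex program PhaseLift needs only a few masks, while the known guarantees require a number that grows at least like $\log n$. We prove that a constant number suffices. For every signal whose energy is spread over a constant fraction of its pixels, the lifted signal is, with high probability, the only positive semidefinite matrix consistent with the data. The total number of measurements is $O(n)$, which is the optimal order, and the recovery is stable with a dimension-free constant. The proof adapts a decoupling and covering argument developed for multilook imaging under speckle noise.

## 1 Introduction

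Optical detectors record intensity and discard phase. A common remedy is to image the object several times, through different known masks. The resulting *coded diffraction patterns* are

$$
y_\ell=|AW_\ell x|^2,\qquad \ell=1,\dots,L. \tag{1}
$$

Here $x\in\mathbb C^n$ is the signal, the modulus is taken entrywise, and $W_\ell=\mathrm{diag}(w_\ell)$. The entries of the masks $w_1,\dots,w_L$ are independent and uniform on the unit circle. The matrix $A$ is a discrete Fourier transform in one or more dimensions. We use only that $|A_{kj}|=1$ and $A^*A=nI$.

The data determine $x$ at most up to a global phase, so the target is $xx^*$. PhaseLift, in its feasibility form, is the semidefinite program

$$
\text{find } X\succeq0\quad\text{such that}\quad \mathrm{diag}(AW_\ell XW_\ell^*A^*)=y_\ell,\quad \ell=1,\dots,L. \tag{2}
$$

Some assumption on $x$ is needed, because all standard basis vectors produce the same data in (1). We use the following one.

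- **Spread hypothesis.** A nonzero signal $x$ is *$\mu$-spread* if $n\|x\|_4^4\le\mu\|x\|_2^4$.

An image with $x_{\min}\le|x_j|\le x_{\max}$ is $(x_{\max}/x_{\min})^2$-spread. A uniformly random unit vector is $3$-spread with probability tending to one.

Candès, Li and Soltanolkotabi [4] observed that a handful of masks recover random signals, and they proved a guarantee for order $\log^4n$ masks. This left a basic question: does a number of independent masks that does not grow with $n$ ever suffice?

We show that it does, for every spread signal. The proof has to overcome two difficulties.

- **Challenge 1.** The $n$ measurements in a pattern are all generated by one mask. Matrix concentration inequalities count the mask as a single sample, and they need $\log n$ samples. We show instead that a fixed candidate error misbehaves on a mask with probability $e^{-cn}$, and we take a union bound over a net.

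- **Challenge 2.** When $L$ is bounded, there are error vectors whose patterns are concentrated on a few frequencies under all masks at once. We show that the large entries of such patterns have a very short description. This prevents them from aligning with the phases of the signal.

## 2 Related work

PhaseLift is due to Candès, Strohmer and Voroninski [6]. For independent Gaussian measurement vectors, $O(n)$ measurements suffice [3], and feasibility alone determines the solution [9]. Similar results hold for other independent designs [15, 16]. Those two papers also need conditions that exclude peaky signals.

For coded diffraction, Gross, Krahmer and Kueng [13] reduced the bound of [4] to order $\log^2n$. They also showed that $\log n$ masks are necessary in their model if sparse signals must be recovered. Order $\log n$ is therefore the floor for that line of work. To our knowledge, no earlier guarantee for PhaseLift with independent masks goes below it, even for flat or random signals.

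Fewer patterns have been used in other settings. Specially designed masks allow recovery of nondegenerate signals from a few patterns [2, 14], and polarization uses $O(\log n)$ correlated masks [1]. With oversampling, one or two random patterns give uniqueness and local convergence of projection methods [7, 11]. The analysis of linearized message passing in [10] concerns a fixed number of iterations and not exact recovery. See [12] for a survey.

Our starting point is the analysis of speckle noise by Chen, Hou, Metzler, Maleki and Jalali [8], which builds on [19]. Their looks have the form $A\,\mathrm{diag}(x)w_\ell$, but $w_\ell$ is unknown noise, the phases are observed, and $A$ is Gaussian. Their key step decouples the two factors of a quadratic statistic. This gives a tail bound governed by the number of measurements, although far fewer independent rows generate them. The bound is then strong enough for a union bound over a net of candidates. We use this scheme with a different decoupling, since our $A$ is deterministic: we describe the candidate through one mask, test it on another, and split the pixels of the test mask between the two factors.

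We borrow two further ideas. Our nets come from Maurey's empirical method, as used for Fourier measurements in [18]. Our last step looks at the darkest frequencies, as the null initialization of [7] does.

## 3 Main theoretical result

**Theorem 3.1.** *There is an absolute constant $C$ with the following property. For every $\mu\ge1$ there are $L_0,C',c'>0$, depending only on $\mu$, such that the following holds for all $n$ and all $L\ge L_0$. Fix a $\mu$-spread unit vector $x\in\mathbb C^n$. With probability at least $1-C'\exp(-c'n^{1/25})$, for every $\eta\in[0,1]$, every $X\succeq0$ with*

$$
\max_{\ell,k}\big|(AW_\ell XW_\ell^*A^*)_{kk}-y_{\ell k}\big|\le\eta \tag{3}
$$

*satisfies $\|X-xx^*\|_F\le C\sqrt\eta$. In particular, $xx^*$ is the unique solution of (2).*

**Remark 3.2.** The signal has $2n-1$ real degrees of freedom, so the total of $L_0n$ measurements is of optimal order. The case $\eta>0$ covers bounded noise and inexact solution of (2).

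**Remark 3.3.** The guarantee is for each fixed signal, as in [4, 13]. The proof uses the continuous distribution of the phases, so it does not cover the discrete masks of those papers. The constant $L_0$ is far larger than experiments suggest, and we have not optimized it.

One additional random layer, shared by all patterns, removes the assumption on the signal.

**Corollary 3.4.** *For every $\varepsilon\in(0,1)$ there are $L$ and $n_0$ such that the following holds for $n\ge n_0$ and every fixed $x\in\mathbb C^n\setminus\{0\}$. Let $W_0$ be one more independent mask. With probability at least $1-\varepsilon$, the matrix $xx^*$ is the only positive semidefinite matrix consistent with $|AW_\ell AW_0x|^2$, $\ell=1,\dots,L$.*

*Proof sketch of Theorem 3.1.* Write

$$
u_\ell(h)=AW_\ell h,\qquad g_\ell=u_\ell(x).
$$

Decompose $X$ along $x$ and $x^\perp$, and rescale. If the theorem fails, this produces a vector $h\perp x$ and a matrix $Z\succeq0$ with $Zx=0$ and $\mathrm{tr}\,Z=1$ such that

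$$
z_{\ell k}+\mathrm{Re}\big(\overline{g_{\ell k}}\,u_{\ell k}(h)\big)\le2|g_{\ell k}|^2+\rho\quad\text{for all }\ell,k. \tag{4}
$$

Here $z_{\ell k}=(AW_\ell ZW_\ell^*A^*)_{kk}\ge0$, and $\rho\le1$ is a small absolute constant. The norm of $h$ may be arbitrarily large. We rule out (4) in four steps.

1. For most masks, the bulk of $u_\ell(h)$ is nearly independent of $g_\ell$.
2. If $u_\ell(h)$ is dominated by a few large entries, then one of them has nearly the same phase as the corresponding entry of $g_\ell$.
3. The cross term in (4) cannot be large and positive. By the first two steps, $u_\ell(h)$ is therefore bounded in weak $L^{3/2}$ for half of the masks.
4. It follows that $z_\ell$ is of constant size on a constant fraction of the frequencies, independently of $g_\ell$. But (4) forces $z_{\ell k}$ to be small where $g_{\ell k}$ is small.

## 4 Main technical contributions

### 4.1 Summary of notation

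We write $\mathsf E_k$ for the average over $k\in\{1,\dots,n\}$, and $\|u\|_{L^q}=(\mathsf E_k|u_k|^q)^{1/q}$. The norms $\|\cdot\|_2$, $\|\cdot\|_4$ and $\|\cdot\|_\infty$ are not normalized. For every mask,

$$
\mathsf E_k\,\overline{u_{\ell k}(v)}\,u_{\ell k}(h)=v^*h,\qquad \|u_\ell(h)\|_{L^2}=\|h\|_2. \tag{5}
$$

Let $u_{(r)}$ be the $r$-th largest modulus of an entry of $u$, and define

$$
\Lambda(u)=\max_{1\le r\le n}(r/n)^{2/3}u_{(r)}.
$$

At most $n(\Lambda(u)/s)^{3/2}$ entries of $u$ exceed $s$ in modulus. Summing the bound $u_{(r)}\le(n/r)^{2/3}\Lambda(u)$ gives the first two of the inequalities

$$
\|u\|_{L^1}\le3\Lambda(u),\qquad\|u\|_{L^{7/5}}\le7\Lambda(u),\qquad\Lambda(u)\le\|u\|_{L^2}, \tag{6}
$$

and the third is Chebyshev's inequality.

The vector $v_T$ agrees with $v$ on $T$ and vanishes elsewhere. The variable $\gamma$ is a standard complex Gaussian. The letters $c,C$ denote positive absolute constants.

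Throughout, $x$ is a fixed $\mu$-spread unit vector, $L$ is fixed, and $n$ is large. An event holds *with high probability* if it fails with probability at most $C'\exp(-c'n^{1/25})$, where $C'$ and $c'$ depend only on the fixed parameters, such as $\mu$ and $L$, and not on $x$.

### 4.2 Challenges of a bounded number of masks

#### 4.2.1 Challenge 1: Few independent samples

We would like $u_\ell(h)$ to look independent of $g_\ell$ whenever $h\perp x$. This must hold for vectors $h$ chosen after the masks are seen. Such an $h$ can be tailored to any one mask, so a few exceptional masks must be allowed.

#### 4.2.2 Solution to Challenge 1

**Proposition 4.1.** *Let $\Psi:\mathbb C^2\to[0,1]$ be Lipschitz and let $0<\varepsilon\le1/8$. If $L$ is large enough in terms of $\Psi,\varepsilon,\mu$, then the following holds with high probability. For every $h\perp x$ such that $\Lambda(u_\ell(h))\le1$ for at least $L/2$ masks, all but at most $\varepsilon L$ masks satisfy*

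$$
\big|\mathsf E_k\Psi(g_{\ell k},u_{\ell k}(h))-\mathsf E_k\mathbb E_\gamma\Psi(\gamma,u_{\ell k}(h))\big|\le\varepsilon. \tag{7}
$$

#### 4.2.3 Challenge 2: Concentrated patterns

Proposition 4.1 says nothing about a small fraction of the frequencies, and that fraction can carry almost all of the energy. To see this, let $A$ be the cyclic Fourier transform and fix $L$, $r$ and $\varepsilon$. For large $n$, some block of $r$ consecutive pixels is likely to have all of its $Lr$ mask entries within $\varepsilon$ of $1$. The normalized indicator $h$ of that block has

$$
\|u_\ell(h)\|_{L^2}=1,\qquad\|u_\ell(h)\|_{L^1}\le\varepsilon+C(\log r)/\sqrt r
$$

for every $\ell$. So the $L^1$ lower bound used for Gaussian measurements [6] is false here.

#### 4.2.4 Solution to Challenge 2

Concentrated patterns exist, but they cannot keep the cross term in (4) small. Two masks suffice to show this.

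**Proposition 4.2.** *There is $\delta_0=\delta_0(\mu)>0$ such that the following holds with high probability. Let $\ell\ne\ell'$, let $1\le r\le\delta_0n$ be an integer, and put $\delta=r/n$. Suppose that $h\in\mathbb C^n$ satisfies*

$$
\Lambda(u_\ell(h))\le\delta^{2/3},\qquad\Lambda(u_{\ell'}(h))\le\delta^{2/3},
$$

*and that at least $r$ entries of $u_\ell(h)$ have modulus at least $1$. Then there is an index $k$ with $|g_{\ell k}|\le5/4$ and $\mathrm{Re}(\overline{g_{\ell k}}\,u_{\ell k}(h))\ge1/5$.*

## 5 Proofs of the main results

### 5.1 Preliminaries

When only one mask $w$ is involved, we drop the index $\ell$. By (5), the map $w\mapsto u(v)$ is $\|v\|_\infty$-Lipschitz from the Euclidean norm to $L^2$. We begin with three standard facts.

**Lemma 5.1.**

*(a) If $F(w)$ is real and $\kappa$-Lipschitz in the Euclidean norm, then $\mathbb P(|F-\mathbb EF|\ge s)\le2e^{-cs^2/\kappa^2}$.*

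*(b) If $F:\mathbb R^n\to\mathbb R$ is convex and $\kappa$-Lipschitz and $\epsilon$ is a vector of independent uniform signs, then $\mathbb P(|F(\epsilon)-\mathbb EF(\epsilon)|\ge s)\le Ce^{-cs^2/\kappa^2}$.*

*(c) Let $\xi_j$ be independent centered vectors in $\mathbb R^d$, $d\le4$, with $|\xi_j|\le b$ and $\sum_j\mathbb E|\xi_j|^2\le V$. Let $G$ be a centered Gaussian with the covariance of $\sum_j\xi_j$. Every $1$-Lipschitz $\Theta$ satisfies $|\mathbb E\Theta(\sum_j\xi_j)-\mathbb E\Theta(G)|\le C(bV)^{1/3}$.*

Part (a) is Gaussian concentration, because a uniform phase is a Lipschitz function of a standard Gaussian. Part (b) is Talagrand's inequality. Both are in [17]. For (c), smooth $\Theta$ at scale $s$ and apply Lindeberg's replacement argument. The total error is $C(s+bV/s^2)$, and we take $s=(bV)^{1/3}$.

The next four lemmas are proved in Section 5.3.

**Lemma 5.2.** *Fix $v\in\mathbb C^n$, $\tau>0$ and $\theta\in(0,1)$. Let $N$ be the number of entries of $u(v)$ with modulus above $\tau$.*

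*(a) $\mathbb P(N\ge1)\le4n\exp(-\tau^2/(4\|v\|_2^2))$.*

*(b) If $\|v\|_2^2\le\tau^2/(16\log(16/\theta))$, then $\mathbb P(N\ge\theta n)\le2\exp(-c\tau^2\theta/\|v\|_\infty^2)$.*

*(c) If $v$ is a $\mu$-spread unit vector and $n$ is large in terms of $\mu$, then $\mathbb P(\|u(v)\|_{L^4}>2)\le\exp(-n^{1/10})$.*

**Lemma 5.3.** *Fix $v\in\mathbb C^n$ and $a>0$, and put $\sigma_a(v)^2=\sum_j\min(|v_j|,a)^2$. Then*

$$
\mathbb P\big(\|u(v)\|_{L^1}\le\sigma_a(v)/4\big)\le C\exp(-c\,\sigma_a(v)^2/a^2).
$$

Let $\phi_{\ell k}=W_\ell^*A^*e_k$, a vector with unimodular entries. Every $h$ satisfies $h=\mathsf E_k\,u_{\ell k}(h)\phi_{\ell k}$. Let $\mathcal E_0$ be the event that

$$
\|g_\ell\|_{L^4}\le2\quad\text{and}\quad\|u_\ell(\phi_{\ell'k})\|_{L^4}\le2\sqrt n\qquad\text{for all }\ell\ne\ell'\text{ and all }k.
$$

By Lemma 5.2(c), applied conditionally on $w_{\ell'}$ for the second bound, $\mathcal E_0$ holds with high probability.

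**Lemma 5.4.** *For $R>0$ and an integer $m\ge1$, there is a set $\mathcal N_{\ell'}(R,m)\subset\mathbb C^n$ that depends on no mask other than $w_{\ell'}$, has at most $\binom{4n+m}{m}$ elements, and has the following properties. Let $\|u_{\ell'}(h)\|_{L^1}\le R$.*

*(a) Some $v\in\mathcal N_{\ell'}(R,m)$ satisfies $\|h-v\|_2\le CR\sqrt{n/m}$.*

*(b) On $\mathcal E_0$, for each $\ell\ne\ell'$, some $v\in\mathcal N_{\ell'}(R,m)$ satisfies $\|u_\ell(h-v)\|_{L^4}\le CR\sqrt{n/m}$.*

Call $\Theta:\mathbb C^2\to\mathbb C$ *centered* if $\mathbb E\,\Theta(\gamma,u)=0$ for every $u$.

**Lemma 5.5.** *For $\varepsilon'\in(0,1]$ there is $c_*=c_*(\varepsilon',\mu)>0$ such that, for large $n$, every fixed $v\in\mathbb C^n$ satisfies one of the following.*

*(i) $\mathbb P(\|u(v)\|_{L^1}\le4)\le e^{-c_*n}$.*

*(ii) There is $\beta\in\mathbb C$ with $|\beta|\le32$ such that, for every centered $1$-Lipschitz $\Theta$,*

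$$
\mathbb P\big(|\mathsf E_k\Theta(g_k,u_k(v)-\beta g_k)|>\varepsilon'\big)\le e^{-c_*n}.
$$

Finally, we fix a bump function and a positive absolute constant:

$$
\varphi(\zeta)=(1-8|\zeta|)_+,\qquad c_1=\tfrac12\min_{1/2\le s\le1}\mathbb E\,\varphi(s\gamma-1).
$$

### 5.2 Main steps of the proof

Sections 5.2.1–5.2.4 carry out the four steps of the sketch. Section 5.2.5 combines them.

#### 5.2.1 Independence of the bulk: proof of Proposition 4.1

Let $[\zeta]_M$ be the projection of $\zeta$ onto the disc of radius $M\ge1$. We use two centered Lipschitz functions,

$$
\Theta_1(g,u)=\Psi(g,u)-\mathbb E\,\Psi(\gamma,u),\qquad\Theta_2(g,u)=\overline{[g]_M}\,[u]_M.
$$

Let $K_1,K_2>0$ be Lipschitz constants for them. We choose $M$ and then $\varepsilon'\le1$ at the end.

*The union bound.* Take $R=3$ and $m=\lceil Cn/\varepsilon'^2\rceil$, so that the error in Lemma 5.4(a) is at most $\varepsilon'$. Each net $\mathcal N_{\ell'}(3,m)$ has at most $2^{4n+m}\le e^{C_*n}$ elements, where $C_*$ depends only on $\varepsilon'$.

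Condition on $w_{\ell'}$, and assign to each $v$ in its net one valid alternative of Lemma 5.5. Call a mask $\ell\ne\ell'$ *bad for $v$* in the following cases:

- Under (i), if $\|u_\ell(v)\|_{L^1}\le4$.
- Under (ii), if the exceptional event occurs for $\Theta_1/K_1$ or for $\Theta_2/K_2$.

The masks are bad independently, each with probability at most $2e^{-c_*n}$. So the probability that some $\ell'$ and some $v$ have at least $\varepsilon L-1$ bad masks is at most

$$
L\,e^{C_*n}\,2^L\,(2e^{-c_*n})^{\varepsilon L-1}.
$$

This is exponentially small in $n$ once $c_*(\varepsilon L-1)\ge C_*+1$. Assume from now on that this event does not occur and that $\mathcal E_0$ holds.

*Passing to $h$.* Let $h$ be as in the proposition, and call $\ell$ *low* if $\Lambda(u_\ell(h))\le1$. Choose a low $\ell'$. By (6) and Lemma 5.4(a), some $v\in\mathcal N_{\ell'}(3,m)$ has $\|h-v\|_2\le\varepsilon'$.

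Every low mask has $\|u_\ell(v)\|_{L^1}\le4$. There are at least $L/2$ low masks, so $v$ was assigned alternative (ii). Put $\xi_\ell=u_\ell(h)-\beta g_\ell$. By (5), all but at most $\varepsilon L$ masks satisfy

$$
|\mathsf E_k\Theta_i(g_{\ell k},\xi_{\ell k})|\le2K_i\varepsilon',\qquad i=1,2. \tag{8}
$$

*Bounding $\beta$.* Choose a low mask that satisfies (8). Since $h\perp x$, identity (5) gives $\mathsf E_k\,\overline{g_{\ell k}}\,\xi_{\ell k}=-\beta$. We also have $\|g_\ell\|_{L^4}\le2$ and $\|\xi_\ell\|_{L^{7/5}}\le7+32$.

The fraction of indices with $|g_{\ell k}|>M$ or $|\xi_{\ell k}|>M$ is therefore at most $C/M$. Hölder's inequality with $\frac14+\frac57+\frac1{28}=1$ shows that truncating both factors changes the average by at most $CM^{-1/28}$. Hence

$$
|\beta|\le CM^{-1/28}+2K_2\varepsilon'.
$$

For every mask satisfying (8), the left side of (7) is at most $2K_1\varepsilon'+K_1|\beta|$. Choosing $M$ large and then $\varepsilon'$ small makes this at most $\varepsilon$. ∎

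#### 5.2.2 Alignment of large entries: proof of Proposition 4.2

Fix $\ell,\ell',r$ and write $u=u_\ell$ and $g=g_\ell$. Put

$$
\tau=\tfrac1{24},\qquad\theta=\frac{c_1\delta}{20},\qquad\kappa=\Big(\frac{c_1\tau^2}{80}\Big)^2,\qquad R=3\delta\kappa^{-1/2}.
$$

Call a vector *negligible* if at most $\theta n$ of its entries exceed $\tau$ in modulus. We take $\delta_0$ small enough, in terms of $\mu$, for the estimates below.

*A short description of $h$.* Work on $\mathcal E_0$, and let $h$ satisfy the hypotheses. Write $h=h'+h''$, where $u_{\ell'}(h')$ keeps the entries of $u_{\ell'}(h)$ with modulus above $\kappa$, and $u_{\ell'}(h'')$ keeps the others.

At most a fraction $\delta s^{-3/2}$ of the entries of $u_{\ell'}(h)$ exceed $s$. Integrating this bound gives

$$
\|u_{\ell'}(h')\|_{L^1}\le R,\qquad\|h''\|_2^2\le4\delta\kappa^{1/2}.
$$

By (5) and Chebyshev's inequality, $u(h'')$ is negligible.

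Suppose first that $\delta<n^{-0.7}$. The triangle inequality gives $\|u(h')\|_{L^4}\le2R\sqrt n$. So at most $C\delta^4n^3\le Cn^{-0.1}\delta n$ entries of $u(h')$ exceed $\tau$, and $u(h')$ is negligible. Then fewer than $r$ entries of $u(h)$ reach $1$, contrary to the hypothesis. We may therefore assume $\delta\ge n^{-0.7}$.

Take $m=\lceil\delta^{4/3}n\rceil\le2\delta^{4/3}n$ and $\mathcal N=\mathcal N_{\ell'}(R,m)$. Lemma 5.4(b) gives $v\in\mathcal N$ with $\|u(h'-v)\|_{L^4}\le C\delta^{1/3}$. At most $C\delta^{4/3}n$ entries of $u(h'-v)$ exceed $\tau$, so this vector is negligible too. Moreover,

$$
\|u(v)\|_{L^1}\le3\delta^{2/3}+2\delta^{1/2}+C\delta^{1/3}\le\delta^{0.3}/4, \tag{9}
$$

$$
\log|\mathcal N|\le m\log(5en/m)\le C\delta^{4/3}n\log(1/\delta). \tag{10}
$$

*The large pixels of $x$.* Put $b=\delta^{-0.05}/\sqrt n$ and $J=\{j:|x_j|>b\}$. The spread hypothesis gives

$$
|J|\le\mu\delta^{0.2}n,\qquad\|x_J\|_2^2\le\mu\delta^{0.1},\qquad\|x\|_\infty^2\le\sqrt{\mu/n}.
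$$

With high probability, $u(x_J)$ is negligible. This follows from Lemma 5.2(a) when $\delta\le n^{-0.4}$, and from Lemma 5.2(b) otherwise. The event does not depend on $v$.

*Decoupling for one fixed $v$.* Condition on $w_{\ell'}$ and fix any $v\in\mathcal N$. Only $w_\ell$ is now random. Put $a=\delta^{0.2}/\sqrt n$.

If $\sigma_a(v)\ge\delta^{0.3}$, Lemma 5.3 shows that (9) has probability at most $C\exp(-c\delta^{0.2}n)$.

Suppose instead that $\sigma_a(v)<\delta^{0.3}$, and let $T=J\cup\{j:|v_j|>a\}$. Then $|T|\le2\mu\delta^{0.2}n$, and

$$
\|v_{T^c}\|_2\le\delta^{0.3},\qquad\|x_T\|_2^2\le|T|^{1/2}\|x\|_4^2\le2\mu\delta^{0.1}.
$$

We also have $\|v_{T^c}\|_\infty\le a$ and $\|x_{T\setminus J}\|_\infty\le b$. By Lemma 5.2(b), both $u(v_{T^c})$ and $u(x_{T\setminus J})$ are negligible, except with probability $4\exp(-c\delta^{1.1}n)$.

Now condition also on the entries of $w_\ell$ in $T$. This fixes

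$$
S=\{k:|u_k(v_T)|\ge1/2\}\quad\text{and}\quad\omega_k=u_k(v_T)/|u_k(v_T)|\quad(k\in S),
$$

and it leaves the distribution of $u(x_{T^c})$ unchanged. Define

$$
F=\sum_{k\in S}\varphi\big(u_k(x_{T^c})-\omega_k\big).
$$

We have $\|x_{T^c}\|_2\in[1/2,1]$ and $\|x_{T^c}\|_\infty\le b\le n^{-0.46}$. So Lemma 5.1(c) and rotation invariance give $\mathbb EF\ge\frac32c_1|S|$.

The function $F$ is $8b\sqrt{n|S|}$-Lipschitz in the remaining mask entries. If $|S|\ge\delta n/2$, Lemma 5.1(a) gives $F\ge c_1|S|$, except with probability $2\exp(-c\delta^{1.1}n)$.

*The union bound.* For each $v$, the exceptional events above have total probability at most $C\exp(-c\delta^{1.1}n)$. The exponent $4/3$ in (10) exceeds $1.1$. So for small $\delta_0$, none of these events occurs for any $v\in\mathcal N$, except with probability $C\exp(-cn^{0.23})$. A further union bound covers all $\ell,\ell',r$.

*Conclusion.* Return to $h$ and its approximation $v$. By (9), we are in the case $\sigma_a(v)<\delta^{0.3}$. We have

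$$
u(h)=u(v_T)+\big[u(h'')+u(h'-v)+u(v_{T^c})\big],
$$

$$
g=u(x_{T^c})+\big[u(x_J)+u(x_{T\setminus J})\big],
$$

and the five vectors in brackets are negligible.

The first identity gives $|S|\ge\delta n-3\theta n\ge\delta n/2$. Hence $F\ge c_1\delta n/2>5\theta n$. So there is $k\in S$ at which all five vectors have modulus at most $\tau$ and $|u_k(x_{T^c})-\omega_k|\le1/8$.

At this index, $|g_k-\omega_k|\le1/4$ and $|u_k(h)-u_k(v_T)|\le1/8$. Therefore $|g_k|\le5/4$ and

$$
\mathrm{Re}\big(\overline{g_k}\,u_k(h)\big)\ge\tfrac34\cdot\tfrac12-\tfrac54\cdot\tfrac18>\tfrac15.\qquad∎
$$

#### 5.2.3 Bounding the cross term

We now fix the remaining constants:

$$
c_2=\tfrac12\,800^{-28},\qquad\rho=\frac{c_2}{2500},\qquad\psi(g)=(1-|g|/\rho)_+,\qquad p_0=\mathbb E\,\psi(\gamma),
$$

$$
\varepsilon=\min\{1/8,\ c_1\delta_0,\ p_0c_2/200\}.
$$

We use three Lipschitz test functions with values in $[0,1]$:

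$$
\begin{aligned}
\Psi_0(g,u)&=\varphi(g-u/|u|)\,\min\{(2|u|-1)_+,1\},\\
\Psi_1(g,u)&=\psi(g)\min\{|u|^2,1\},\\
\Psi_2(g,u)&=\psi(g)\min\{\rho(3+25|u|),1\}.
\end{aligned}
$$

Here $\Psi_0(g,0)=0$. Choose $L_0\ge4$ so that Proposition 4.1 applies to all three with this $\varepsilon$. Additional masks only add constraints, so we may take $L=L_0$. Assume that $\mathcal E_0$ and the conclusions of both propositions hold.

Suppose that $(h,Z)$ satisfies (4). Write $\Lambda_\ell=\Lambda(u_\ell(h))$, and let $\lambda$ be a median of these numbers. **We claim that $\lambda\le25$.**

Suppose that $\lambda>25$. Let $\ell'$ minimize $\Lambda_\ell$, and consider any $\ell\ne\ell'$ with $\Lambda_\ell\ge\lambda$. Let $r$ attain the maximum that defines $\Lambda_\ell$, and let $K$ be the $r$-th largest modulus in $u_\ell(h)$. Then $K\ge\Lambda_\ell\ge\lambda$.

If $r\le\delta_0n$, Proposition 4.2 applies to $h/K$. It gives an index with $|g_{\ell k}|\le5/4$ at which the cross term in (4) is at least $K/5>5$. But the right side of (4) is less than $5$ there, and $z_{\ell k}\ge0$. This is impossible. So for every such $\ell$, at least $\delta_0n$ entries of $u_\ell(h)$ have modulus at least $\lambda$.

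There are at least $L/2-1>\varepsilon L$ such masks. By Proposition 4.1 applied to $h/\lambda$, one of them satisfies

$$
\mathsf E_k\Psi_0\big(g_{\ell k},u_{\ell k}(h)/\lambda\big)\ge2c_1\delta_0-\varepsilon>0.
$$

So at some index, $|u_{\ell k}(h)|\ge\lambda/2$ and $g_{\ell k}$ is within $1/8$ of $u_{\ell k}(h)/|u_{\ell k}(h)|$. The cross term there is at least $7\lambda/16>5$, which again contradicts (4). This proves the claim.

#### 5.2.4 Testing the dark frequencies

Let $\mathcal L=\{\ell:\Lambda_\ell\le25\}$, so that $|\mathcal L|\ge L/2$. Write $\mathsf E$ for the average over $\ell\in\mathcal L$ and over $k$. When (7) is averaged over $\mathcal L$, the exceptional masks raise the error to at most $3\varepsilon$. We will bound

$$
Q=\mathsf E\,\psi(g_{\ell k})\min\{z_{\ell k},1\}
$$

from both sides.

*Lower bound.* For $\ell\in\mathcal L$, inequalities (4) and (6) and Hölder's inequality give

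$$
\|z_\ell\|_{L^{28/27}}\le2\|g_\ell\|_{L^4}^2+1+\|g_\ell\|_{L^4}\|u_\ell(h)\|_{L^{7/5}}\le400.
$$

Also $\mathsf E_kz_{\ell k}=\mathrm{tr}\,Z=1$. If $f$ is the fraction of indices with $z_{\ell k}>1/2$, then $1\le\frac12+400f^{1/28}$. It follows that

$$
\mathsf E\min\{z_{\ell k},1\}\ge c_2. \tag{11}
$$

Write $Z=\sum_i\lambda_iv_iv_i^*$ with orthonormal $v_i\perp x$. Let $v=\sum_i\sqrt{\lambda_i}\,\zeta_iv_i$, where the $\zeta_i$ are independent uniform phases. Then $v$ is always a unit vector orthogonal to $x$, and

$$
\mathbb E_\zeta|u_{\ell k}(v)|^2=z_{\ell k},\qquad\mathbb E_\zeta|u_{\ell k}(v)|^4\le2z_{\ell k}^2.
$$

The Paley–Zygmund inequality gives $\mathbb P_\zeta(|u_{\ell k}(v)|^2\ge z_{\ell k}/2)\ge1/8$. Together with Jensen's inequality, this yields

$$
\tfrac1{16}\min\{z_{\ell k},1\}\le\mathbb E_\zeta\min\{|u_{\ell k}(v)|^2,1\}\le\min\{z_{\ell k},1\}. \tag{12}
$$

By (5) and (6), Proposition 4.1 applies to every realization of $v$. Apply it with $\Psi_1$, average over $\zeta$, and use (11) and (12). We obtain

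$$
Q\ge\frac{p_0c_2}{16}-3\varepsilon.
$$

*Upper bound.* Where $\psi(g_{\ell k})>0$, inequality (4) gives $z_{\ell k}\le\rho(3+|u_{\ell k}(h)|)$. Apply Proposition 4.1 to $h/25$ with $\Psi_2$. Since $\|u_\ell(h)\|_{L^1}\le75$ on $\mathcal L$,

$$
Q\le78\rho p_0+3\varepsilon\le\frac{p_0c_2}{32}+3\varepsilon.
$$

The two bounds force $\varepsilon\ge p_0c_2/192$, contrary to the choice of $\varepsilon$. So, with high probability, no pair $(h,Z)$ satisfies (4).

#### 5.2.5 Summary of the bounds

*Proof of Theorem 3.1.* Let $X\succeq0$ satisfy (3). Put $P=I-xx^*$ and

$$
\alpha=x^*Xx,\qquad h_0=2PXx,\qquad Z_0=PXP,\qquad t=\mathrm{tr}\,Z_0.
$$

Then $X=\alpha xx^*+\frac12(h_0x^*+xh_0^*)+Z_0$. Averaging the constraints in (3) over $k$ gives $|\alpha+t-1|\le\eta$. Using (3) again,

$$
(AW_\ell Z_0W_\ell^*A^*)_{kk}+\mathrm{Re}\big(\overline{g_{\ell k}}\,u_{\ell k}(h_0)\big)\le(t+\eta)|g_{\ell k}|^2+\eta.
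$$

If $t>\eta/\rho$, the pair $(h_0/t,Z_0/t)$ satisfies (4), which we have ruled out. Hence $t\le\eta/\rho$.

Since $X\succeq0$, we have $\|PXx\|_2^2\le\alpha t\le2t$. Therefore

$$
\|X-xx^*\|_F\le|\alpha-1|+2\sqrt t+t\le\eta+2t+2\sqrt t\le C\sqrt\eta.
$$

Small values of $n$ are absorbed into $C'$. ∎

*Proof of Corollary 3.4.* Normalize $x$, and put $x'=AW_0x/\sqrt n$. This is the image of $x$ under a known unitary matrix, and

$$
\mathbb E\,n\|x'\|_4^4=\mathbb E\|AW_0x\|_{L^4}^4\le2.
$$

By Markov's inequality, $x'$ is $(4/\varepsilon)$-spread with probability at least $1-\varepsilon/2$. Condition on $W_0$ and apply Theorem 3.1 to $x'$. ∎

### 5.3 Proof of auxiliary lemmas

#### 5.3.1 Proof of Lemma 5.2

Hoeffding's inequality, applied to the real and imaginary parts, gives

$$
\mathbb P(|u_k(v)|>s)\le4\exp\big(-s^2/(4\|v\|_2^2)\big).
$$

Part (a) follows by a union bound.

For (b), let $F$ be the $L^2$ norm of the vector with entries $\min\{(|u_k(v)|-\tau/2)_+,\tau/2\}$. The tail bound and the hypothesis give $\mathbb EF^2\le\tau^2\theta/16$. If $N\ge\theta n$, then $F\ge\tau\sqrt\theta/2$, and so $F-\mathbb EF\ge\tau\sqrt\theta/4$. Since $F$ is $\|v\|_\infty$-Lipschitz, Lemma 5.1(a) applies.

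For (c), write $v=v'+v''$, where $v'$ keeps the entries of modulus above $n^{-0.4}$. Then $\|v'\|_2^2\le\mu n^{-0.2}$. By (a), all entries of $u(v')$ have modulus at most $1/2$, except with probability $4n\exp(-n^{0.2}/(16\mu))$.

The function $\|u(v'')\|_{L^4}$ has mean at most $2^{1/4}$. It is $n^{-0.15}$-Lipschitz, because $\|\cdot\|_{L^4}\le n^{1/4}\|\cdot\|_{L^2}$. So it exceeds $3/2$ with probability at most $2\exp(-cn^{0.3})$. ∎

#### 5.3.2 Proof of Lemma 5.3

Write $\sigma=\sigma_a(v)$. Choose $\alpha_j\in[0,\pi/2]$ with $|v_j|\sin\alpha_j=\min(|v_j|,a)$. Generate the mask as $w_j=\omega_je^{i\epsilon_j\alpha_j}$, with independent uniform phases $\omega_j$ and independent uniform signs $\epsilon_j$. Then

$$
w_jv_j=\omega_jv_j\cos\alpha_j+\epsilon_j\,i\omega_jv_j\sin\alpha_j.
$$

Condition on $\omega$. Each $u_k(v)$ is now a constant $d_k$ plus a sum $S_k$ of signed terms, with $\mathbb E|S_k|^2=\sigma^2$ and $\mathbb E|S_k|^4\le3\sigma^4$. Symmetry and Hölder's inequality give

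$$
\mathbb E|d_k+S_k|\ge\mathbb E|S_k|\ge\sigma/\sqrt3.
$$

As a function of $\epsilon$, the norm $\|u(v)\|_{L^1}$ is convex and $a$-Lipschitz. Lemma 5.1(b) completes the proof. ∎

#### 5.3.3 Proof of Lemma 5.4

Let $\mathcal D$ consist of $0$ and the $4n$ vectors $2R\zeta\phi_{\ell'k}$ with $\zeta\in\{\pm1,\pm i\}$. Let $\mathcal N_{\ell'}(R,m)$ be the set of averages of $m$ elements of $\mathcal D$, with repetition allowed. Counting multisets gives the stated size.

Since $h=\mathsf E_k\,u_{\ell'k}(h)\phi_{\ell'k}$ and $\|u_{\ell'}(h)\|_{L^1}\le R$, the vector $h$ lies in the convex hull of $\mathcal D$. Draw independent $Y_1,\dots,Y_m\in\mathcal D$ with mean $h$, and let $v$ be their average.

For $q\in\{2,4\}$, symmetrization, Khintchine's inequality and the triangle inequality in $L^{q/2}$ give

$$
\mathbb E\|u_\ell(h-v)\|_{L^q}\le\frac Cm\,\mathbb E\Big(\sum_i\|u_\ell(Y_i)\|_{L^q}^2\Big)^{1/2}.
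$$

Each norm on the right is at most $4R\sqrt n$. This holds for $q=2$ by (5), and for $q=4$ on $\mathcal E_0$. Some realization of $v$ therefore satisfies the required bound. ∎

#### 5.3.4 Proof of Lemma 5.5

Put $a=B/\sqrt n$, where $B$ is chosen so that $17\sqrt\mu/B\le(\varepsilon'/4)^2$. If $\sigma_a(v)\ge16$, Lemma 5.3 gives (i).

Otherwise, let $T=\{j:|v_j|>a\text{ or }|x_j|>a\}$. Then $|T|\le257n/B^2$, and

$$
\|x_T\|_2^2\le|T|^{1/2}\|x\|_4^2\le(\varepsilon'/4)^2,\qquad\|v_{T^c}\|_2\le16.
$$

Write $x'=x_{T^c}$ and $v'=v_{T^c}$, and put $\beta=x'^*v'/\|x'\|_2^2$. Then $|\beta|\le32$, and $v'-\beta x'$ is orthogonal to $x'$.

Condition on the mask entries in $T$. This fixes $d=u((v-\beta x)_T)$. Define

$$
F=\mathsf E_k\,\Theta\big(u_k(x'),\ d_k+u_k(v'-\beta x')\big).
$$

By (5), $F$ differs from the average in (ii) by at most $\|x_T\|_2\le\varepsilon'/4$.

For each $k$, the pair $(u_k(x'),u_k(v'-\beta x'))$ is a sum of independent centered vectors of norm at most $34a$, with total variance at most $257$. The orthogonality above and the identity $\mathbb Ew_j^2=0$ show that the Gaussian with the same covariance is

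$$
\big(\|x'\|_2\,\gamma,\ \|v'-\beta x'\|_2\,\gamma'\big),
$$

where $\gamma'$ is an independent copy of $\gamma$. Since $\Theta$ is centered and $1$-Lipschitz, Lemma 5.1(c) gives, for large $n$,

$$
|\mathbb EF|\le(1-\|x'\|_2)+Ca^{1/3}\le\varepsilon'/2.
$$

Finally, $F$ is $34a$-Lipschitz in the remaining mask entries. Apply Lemma 5.1(a) to its real and imaginary parts. We get $|F-\mathbb EF|\le\varepsilon'/4$, except with probability $4\exp(-c\varepsilon'^2n/B^2)$. This proves (ii). ∎

## References

[1] A. S. Bandeira, Y. Chen and D. G. Mixon. Phase retrieval from power spectra of masked signals. *Information and Inference*, 2014.

[2] E. J. Candès, Y. C. Eldar, T. Strohmer and V. Voroninski. Phase retrieval via matrix completion. *SIAM J. Imaging Sciences*, 2013.

[3] E. J. Candès and X. Li. Solving quadratic equations via PhaseLift when there are about as many equations as unknowns. *Found. Comput. Math.*, 2014.

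[4] E. J. Candès, X. Li and M. Soltanolkotabi. Phase retrieval from coded diffraction patterns. *Appl. Comput. Harmon. Anal.*, 2015.

[5] E. J. Candès, X. Li and M. Soltanolkotabi. Phase retrieval via Wirtinger flow: theory and algorithms. *IEEE Trans. Inf. Theory*, 2015.

[6] E. J. Candès, T. Strohmer and V. Voroninski. PhaseLift: exact and stable signal recovery from magnitude measurements via convex programming. *Comm. Pure Appl. Math.*, 2013.

[7] P. Chen, A. Fannjiang and G.-R. Liu. Phase retrieval with one or two diffraction patterns by alternating projections with the null initialization. *J. Fourier Anal. Appl.*, 2018.

[8] X. Chen, Z. Hou, C. A. Metzler, A. Maleki and S. Jalali. Bagged deep image prior for recovering images in the presence of speckle noise. *ICML*, 2024. arXiv:2402.15635.

[9] L. Demanet and P. Hand. Stable optimizationless recovery from phaseless linear measurements. *J. Fourier Anal. Appl.*, 2014.

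[10] R. Dudeja and M. Bakhshizadeh. Universality of linearized message passing for phase retrieval with structured sensing matrices. *IEEE Trans. Inf. Theory*, 2022.

[11] A. Fannjiang. Absolute uniqueness of phase retrieval with random illumination. *Inverse Problems*, 2012.

[12] A. Fannjiang and T. Strohmer. The numerics of phase retrieval. *Acta Numerica*, 2020.

[13] D. Gross, F. Krahmer and R. Kueng. Improved recovery guarantees for phase retrieval from coded diffraction patterns. *Appl. Comput. Harmon. Anal.*, 2017.

[14] K. Jaganathan, Y. C. Eldar and B. Hassibi. Phase retrieval with masks using convex optimization. *IEEE ISIT*, 2015.

[15] F. Krahmer and Y.-K. Liu. Phase retrieval without small-ball probability assumptions. *IEEE Trans. Inf. Theory*, 2018.

[16] F. Krahmer and D. Stöger. Complex phase retrieval from subgaussian measurements. *J. Fourier Anal. Appl.*, 2020.

[17] M. Ledoux. *The Concentration of Measure Phenomenon*. American Mathematical Society, 2001.

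[18] M. Rudelson and R. Vershynin. On sparse reconstruction from Fourier and Gaussian measurements. *Comm. Pure Appl. Math.*, 2008.

[19] W. Zhou, S. Jalali and A. Maleki. Compressed sensing in the presence of speckle noise. *IEEE Trans. Inf. Theory*, 2022.
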